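\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Non-linear response of the trap model at arbitrary disorder:\\
Exact results and a transition at half the glass temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional trap model with trapping times distributed as $\tau^{-1-\mu}$, in a weak force $f$. Monthus computed the crossover from linear to non-linear response in the limit $\mu\to0$. We obtain the crossover function of the mean position for every $0<\mu<1$. It is a positive superposition of Mittag-Leffler relaxations, with a weight determined by two differential operators that contain no disorder. Its coefficient of order $2n+1$ in the field has the sign $(-1)^n$, and its size is $(n!)^{2(1-2\mu)/(1+\mu)}$ times an exponential whose rate we compute. The weak-field series therefore diverges for $\mu<1/2$ and converges at all fields for $\mu>1/2$. At $\mu=1/2$ its radius of convergence is given by $|\beta f|^3t=4\pi^2$. When the force is switched on after a waiting time $t_w$, the aging correlation function has the same transition, with $t$ replaced by $t-t_w$.
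\end{abstract}

\maketitle

\section{Introduction}

In a trap model, a particle hops between sites whose mean trapping times are drawn once and for all from a law $\tau^{-1-\mu}$, where $\mu=T/T_g$. Below the glass temperature $T_g$ this law has no mean, and the dynamics ages \cite{bouchaud}. In one dimension each trap is visited many times, so the frozen character of the disorder is essential. The long-time limit is the singular diffusion of Fontes, Isopi and Newman \cite{fin}.

A weak force $f$ produces a linear response only up to times of order $(\beta f)^{-(1+\mu)/\mu}$. Later, the displacement grows as $(ft)^\mu$. These regimes were identified by scaling arguments and simulations \cite{bg,bb}. Monthus \cite{monthus} computed the crossover functions by real-space renormalization, in the strong disorder limit $\mu\to0$. For general $\mu$, Gantert, M\"orters and Wachtel \cite{gmw} and Cabezas \cite{cabezas} identified the limit process in the crossover regime, as a diffusion with drift in a random measure. Exact amplitudes are known on the directed side of the crossover \cite{zindy,gmw,burov}, and for the drift in finite samples \cite{akimoto}. Burov and Barkai \cite{burovbarkai} reduced the unbiased diffusion front to a Brownian functional, which they evaluated analytically near $\mu=0$ and $\mu=1$ and numerically in between. To our knowledge, neither the crossover function at fixed $\mu$ nor the behavior of its expansion in the field has been obtained.

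Here we remove the restriction $\mu\to0$ for the mean position. We then show that the weak-field expansion changes its nature at $T=T_g/2$, an effect that the strong disorder limit cannot reveal. The reason is that the high orders are governed by rare regions that contain only shallow traps. These regions are frequent enough to make the series diverge when $\mu<1/2$, and too rare to do so when $\mu>1/2$.

Several tools are borrowed. The Stieltjes representation for an antisymmetric perturbation, and its use to produce bounds, follow the work of Avellaneda and Majda on passive advection \cite{am}. The link between large orders and rare events at an unphysical coupling goes back to Bender and Wu \cite{bw}. The low-energy density of states of the random Schr\"odinger operator that appears below was analyzed by Kotani \cite{kotani} with the Riccati method of Frisch and Lloyd \cite{fl}; see \cite{ctt} for a review. We rederive the estimates that we need in a suitable form. The density of states alone does not control the response, because each level enters with an oscillating overlap that could vanish. The main step is to show that it does not.

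Section \ref{model} defines the model and its scaling limit. Section \ref{exact} gives the mean position when the field acts from $t=0$ (Result 1). Section \ref{large} gives the large orders of its expansion (Result 2). Section \ref{aging} treats a field applied after a waiting time (Result 3). We conclude in Section \ref{conclusion}. Three Appendices contain the technical estimates.

\section{Model and notation}
\label{model}

\subsection{Hopping rates and disorder}

As in \cite{monthus}, the particle starts at the origin of $\mathbb Z$ and jumps with the rates
\begin{equation}
W_{x\to x\pm1}=\frac{e^{\pm\beta f/2}}{\tau_x}.
\end{equation}
The $\tau_x$ are independent, with $\PP(\tau_x>z)=z^{-\mu}$ for $z\ge1$ and $0<\mu<1$. We use the constants
\begin{equation}
\nu=\frac{\mu}{1+\mu},\qquad p=\frac1{1-\mu},\qquad \gamma=\frac{1+\mu}{2(1-\mu)},\qquad
c=\int_{-\infty}^{\infty}\frac{dZ}{(1+Z^2)^p}=\frac{\sqrt\pi\,\Gamma(\gamma)}{\Gamma(\gamma+\frac12)}.
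\end{equation}
The letter $C$ denotes constants that may change from line to line.

\subsection{Scaling limit}

For a large time unit $t_0$, we define the length scale and the rescaled field
\begin{equation}
\xi=\left[\frac{t_0^\mu}{\Gamma(1-\mu)}\right]^{1/(1+\mu)},\qquad F=\beta f\xi .
\label{xi}
\end{equation}
As $t_0\to\infty$ at fixed $F$, the position $x(t_0t)/\xi$ converges in law to the following process $X_t$ \cite{fin,gmw,cabezas}. The traps become the stable random measure $\rho$ defined by
\begin{equation}
\overline{e^{-\int g\,d\rho}}=e^{-\int g^\mu dx}\qquad (g\ge0).
\label{rho}
\end{equation}
Let $B_u$ be an independent Brownian motion with generator $\partial_x^2+F\partial_x$ and occupation density $\ell_u(x)$. We call $u$ the internal time. The real time $A_u$, its inverse $U_t$ and the position are
\begin{equation}
A_u=\int\ell_u\,d\rho,\qquad A_{U_t}=t,\qquad X_t=B_{U_t}.
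\end{equation}
The function $A_u$ is continuous and strictly increasing. At each fixed $t>0$ the particle sits almost surely on an atom of $\rho$ \cite{fin}. The law is invariant under
\begin{equation}
x\to ax,\qquad u\to a^2u,\qquad t\to a^{1/\nu}t,\qquad F\to F/a.
\label{scale}
\end{equation}

We write $\EE_F$ for the average over both $B$ and $\rho$, and $\EE=\EE_0$. The brackets $\langle\cdot\rangle_y$ denote the zero-field average in a given sample, starting from $y$. We set $B_u^*=\max_{v\le u}|B_v|$, and $R_u\le2B_u^*$ is the length of the interval visited up to $u$.

The scaling function of the mean position is
\begin{equation}
{\cal X}_\mu(F)=\EE_F[X_1].
\end{equation}
Appendix \ref{limits} shows that $\overline{\langle x(t_0)\rangle}/\xi$ converges to ${\cal X}_\mu(F)$, and that all the derivatives at $F=0$ converge too. The Taylor coefficients of ${\cal X}_\mu$ are thus the long-time amplitudes of the non-linear susceptibilities of the lattice model.

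\subsection{Associated Schr\"odinger operator}

For an interval $\Lambda$, let $E_1(\Lambda)$ be the ground state energy of $-\partial_x^2+\rho$ with Dirichlet conditions. Its low-energy tail $e^{-cE^{-\gamma}}$ leads to the rate function
\begin{equation}
J(u)=\min_{E>0}\left(uE+cE^{-\gamma}\right)=\frac{(\gamma c)^{1-\theta}}{\theta}\,u^\theta,\qquad
\theta=\frac{\gamma}{1+\gamma}=\frac{1+\mu}{3-\mu}.
\label{J}
\end{equation}
We prove in Appendix \ref{estimates} that for each $\epsilon>0$ there are $\kappa>0$ and $C$ such that
\begin{equation}
\EE\left[e^{-A_u+\kappa B_u^*}\right]\le Ce^{-(1-\epsilon)J(u)}\qquad(u\ge0).
\label{basic}
\end{equation}

We also need the operator $-\partial_x^2+s\rho$ in the variable $y=x/a$. After multiplication by $a^2$ it becomes $-\partial_y^2+\rho_N$, where by (\ref{rho})
\begin{equation}
\overline{e^{-N\int g\,d\rho_N}}=e^{-N\int g^\mu dy},\qquad N=a^{2\gamma}s^{\mu/(1-\mu)}.
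\label{rhoN}
\end{equation}

\section{Mean position when the field acts from $t=0$}
\label{exact}

\noindent{\bf Result 1.} {\it For each $0<\mu<1$ there is a positive measure $\sigma$ on $[0,\infty)$, with finite moments $m_n$ ($n\ge0$), such that
\begin{equation}
{\cal X}_\mu(F)=F\int\sigma(d\lambda)\,k(\lambda F^2),\qquad
k(z)=\sum_{n\ge0}\frac{(-z)^n}{\Gamma(1+2\nu(n+1))}.
\label{main}
\end{equation}
It is determined by its Stieltjes transform, which for $b=F/2>0$ reads
\begin{equation}
M(F)=\int\frac{\sigma(d\lambda)}{1+\lambda F^2}
=\Big\langle\Phi\Big|\frac1{H-b}+\frac1{H+b}\Big|\Phi\Big\rangle,\qquad
H=-\frac d{dz}z\frac d{dz}+b^2z+z^\mu .
\label{explicit}
\end{equation}
Here $H$ acts in $L^2(0,\infty)$ on functions regular at the origin, and $\Phi$ is the decaying solution of $\Phi''=(b^2+z^{\mu-1})\Phi$ with $\Phi(0)=1$. The mobility ${\cal X}_\mu(F)/F$ is a completely monotone function of $F^2$.}

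\subsection{Laplace transform in time}

We take as the definition of $M$
\begin{equation}
M(F)=\int_0^\infty du\,\EE_F\left[e^{-A_u}\right]
=\int_0^\infty du\,\EE\left[e^{-A_u}\cosh(bB_u)\,e^{-b^2u}\right].
\label{M}
\end{equation}
The second form follows from the Girsanov formula and the reflection symmetry. By (\ref{basic}), $M(0)$ is finite. Since $U_t>u$ is equivalent to $A_u<t$, the scaling (\ref{scale}) gives
\begin{equation}
\int_0^\infty dt\,e^{-st}\,\EE_F[U_t]=\frac1s\int_0^\infty du\,\EE_F\left[e^{-sA_u}\right]=s^{-1-2\nu}M(Fs^{-\nu}).
\label{laplace}
\end{equation}
We show next that $M(F)\le M(0)$. Then $U_t$ has a finite mean, and Wald's identity gives $\EE_F[X_t]=F\,\EE_F[U_t]$.

\subsection{Spectral measure in a finite box}

In the box $(0,L)$, let $v$ solve $(\rho-\partial_x^2-F\partial_x)v=1$ with Dirichlet conditions. A path of span $R$ fits into the box for a set of starting points of length $(L-R)_+$. The Feynman-Kac formula and translation invariance therefore give
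\begin{equation}
M_L(F)\equiv\frac1L\,\overline{\int_0^Lv\,dx}
=\int_0^\infty du\,\EE\left[e^{-A_u}\cosh(bB_u)\,e^{-b^2u}\Big(1-\frac{R_u}L\Big)_+\right].
\label{ML}
\end{equation}
This increases to $M(F)$ as $L\to\infty$.

On the complex space $H_0^1(0,L)$ we define a scalar product, an operator $K$ and a vector $e_0$ by
\begin{equation}
(g,h)=\int g'^*h'\,dx+\int g^*h\,d\rho,\qquad (g,Kh)=-i\int g^*h'\,dx,\qquad (g,e_0)=\int g^*dx .
\end{equation}
The operator $K$ is self-adjoint, with norm at most $L/\pi$. The equation for $v$ reads $(1-iFK)v=e_0$. Since $\int v\,dx=(e_0,v)$ is real, it equals $(e_0,(1+F^2K^2)^{-1}e_0)$. Let $\sigma_L$ be the disorder average of the spectral measure of $K^2$ in the vector $e_0$, divided by $L$. Then
\begin{equation}
M_L(F)=\int\frac{\sigma_L(d\lambda)}{1+\lambda F^2},\qquad
m_{n,L}\equiv\int\lambda^n\sigma_L(d\lambda)=\frac1L\,\overline{(e_0,K^{2n}e_0)}.
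\label{sigmaL}
\end{equation}
In particular $M_L(F)\le M_L(0)$, and so $M(F)\le M(0)$.

\subsection{Infinite line}

We write $\cosh(bB)e^{-b^2u}=\sum_n(-b^2)^nP_n(B,u)$, where
\begin{equation}
P_n(B,u)=\sum_{j=0}^n\frac{(-1)^jB^{2j}u^{n-j}}{(2j)!\,(n-j)!}.
\end{equation}
The bound (\ref{basic}) allows us to differentiate (\ref{ML}) under the integral at $F=0$. This shows that $m_{n,L}$ has a limit $m_n$, and that
\begin{equation}
4^n|m_n|\le I_n,\qquad 4^n|m_n-m_{n,L}|\le\frac{I_n}L,\qquad
I_n\equiv\int_0^\infty du\,\EE\left[e^{-A_u}(1+2B_u^*)\,|P_n(B_u,u)|\right]<\infty .
\label{In}
\end{equation}
Every moment of $\sigma_L$ is thus bounded in $L$. Any weak limit point $\sigma$ has the moments $m_n$ and the Stieltjes transform $M$, so it is unique.

The right side of (\ref{laplace}) is now $s^{-1}\int\sigma(d\lambda)/(s^{2\nu}+\lambda F^2)$. This is the Laplace transform of the continuous function $t^{2\nu}\int\sigma(d\lambda)k(\lambda F^2t^{2\nu})$. As $\EE_F[U_t]$ is monotone in $t$, the two functions coincide, which proves (\ref{main}).

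In terms of the Mittag-Leffler function, $k(z)=[1-{\sf E}_{2\nu}(-z)]/z$. Pollard's theorem \cite{pollard} states that ${\sf E}_\alpha(-z)$ is completely monotone for $0<\alpha\le1$. Since $2\nu<1$ and $k(z)=\int_0^1dw\,{\sf E}_{2\nu}'(-wz)$, the kernel $k$ is completely monotone, and so is the mobility. Taylor's formula then gives, for every $n\ge0$ and every real $F$,
\begin{equation}
0\le(-1)^n\Big[\frac{{\cal X}_\mu(F)}F-\sum_{j<n}(-1)^j\chi_jF^{2j}\Big]\le\chi_nF^{2n},\qquad
\chi_n=\frac{m_n}{\Gamma(1+2\nu(n+1))}.
\label{chi}
\end{equation}
The truncated series are thus alternately upper and lower bounds. Wherever the series converges, its sum is ${\cal X}_\mu$.

\subsection{Computation of the Stieltjes transform}

The disorder average of $e^{-A_u}$ is $\exp(-\int\ell_u^\mu dx)$, the functional used in \cite{burovbarkai}. Let $S$ be an independent exponential time of rate $b^2$. Then (\ref{M}) reads $b^2M=\EE[\cosh(bB_S)\exp(-\int\ell_S^\mu dx)]$.

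The position $B_S$ has the density $(b/2)e^{-b|x|}$. Ray's theorem \cite{ray} states, in our normalization, that given $B_S=x>0$ the profile $\ell_S$ is a Markov process in space with the following law:
\begin{itemize}
\item $\ell_S(0)$ is exponential with rate $2b$;
\item on $[0,x]$ the generator is ${\cal G}=z\partial_z^2+(1-2bz)\partial_z$;
\item moving outward from either end of $[0,x]$, the generator is $z\partial_z^2-2bz\partial_z$.
\end{itemize}
An outer branch that starts from the value $z$ contributes a factor $h(z)$, the bounded solution of $zh''-2bzh'=z^\mu h$ with $h(0)=1$. This is $h=e^{bz}\Phi$. For the middle part, a direct calculation gives $e^{-bz}(z^\mu-{\cal G})e^{bz}=H-b$. Hence
\begin{equation}
\EE\left[e^{-\int\ell_S^\mu}\,\Big|\,B_S=x\right]=2b\,\langle\Phi|e^{-|x|(H-b)}|\Phi\rangle,\qquad
M(F)=\int_{-\infty}^\infty dx\,\cosh(bx)\,\langle\Phi|e^{-|x|H}|\Phi\rangle .
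\end{equation}
Without the term $z^\mu$, the spectrum of $H$ consists of the levels $b(2j+1)$, $j\ge0$. With this term it is discrete and lies strictly above $b$. The integral over $x$ then gives (\ref{explicit}), which completes the proof of Result 1.

\subsection{Strong disorder limit}

We prove in Appendix \ref{limits} that, as $\mu\to0$,
\begin{equation}
{\cal X}_\mu(F)\to{\cal X}_0(F)=\int_0^\infty dl\,l\,e^{-l}\,\frac{\frac{Fl}2\coth\frac{Fl}2-1}F
\simeq\frac F2-\frac{F^3}6+\frac{F^5}6-\dots
\label{X0}
\end{equation}
This is the function found in \cite{monthus}. Its coefficients are $\chi_n=(2n+3)|{\sf B}_{2n+2}|$, in terms of the Bernoulli numbers, so this series diverges.

\section{Non-linear susceptibilities at large orders}
\label{large}

\noindent{\bf Result 2.} {\it For each $0<\mu<1$, as $n\to\infty$,
\begin{equation}
\chi_n^{1/n}\sim Q_\mu\left(\frac ne\right)^{\frac{2(1-2\mu)}{1+\mu}},\qquad
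Q_\mu=\frac14\,(2\nu)^{-2\nu}\left[\frac{\Gamma(\gamma+\frac12)}{\sqrt\pi\,\Gamma(\gamma+1)}\right]^{1/\gamma}.
\label{largeorder}
\end{equation}
The radius of convergence of the weak-field series of ${\cal X}_\mu$ is $0$ for $\mu<1/2$, $(4\pi)^{1/3}$ for $\mu=1/2$, and infinite for $\mu>1/2$.}

\medskip
By (\ref{chi}) and Stirling's formula, (\ref{largeorder}) is equivalent to
\begin{equation}
4^nm_n=w_n\,e^{o(n)},\qquad w_n\equiv\max_{N>0}N^{n/\gamma}e^{-cN}=\left(\frac n{e\gamma c}\right)^{n/\gamma}.
\label{wn}
\end{equation}
We prove the two inequalities separately.

\subsection{Upper bound}

For any $\kappa>0$, we have $|P_n(B,u)|\le\cosh(\kappa B)\,\kappa^{-2n}\max_{i\le n}(\kappa^2u)^i/i!$. The maximum is reached at $i=n$ if $\kappa^2u\ge n$, and it is at most $e^n$ otherwise. Thus
\begin{equation}
|P_n(B,u)|\le e^{\kappa|B|}\left[\frac{u^n}{n!}+\Big(\frac e{\kappa^2}\Big)^n\right].
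\end{equation}
We take for $\kappa$ half of the value in (\ref{basic}) and obtain
\begin{equation}
I_n\le C\int_0^\infty du\,e^{-(1-\epsilon)J(u)}\left[\frac{u^n}{n!}+C^n\right]
=(1-\epsilon)^{-n/\theta}\,w_n\,e^{o(n)}.
\end{equation}
The last step is a Gamma integral, with $J$ given by (\ref{J}). Since $\epsilon$ is arbitrary,
\begin{equation}
4^nm_n\le I_n\le w_n\,e^{o(n)}.
\label{upper}
\end{equation}

\subsection{Contribution of the ground state}

Let $\psi$ be the normalized positive ground state of $-\partial_x^2+\rho$ in the box, with energy $E$. The function $\tilde\psi=e^{i\sqrt Ex}\psi$ satisfies
\begin{equation}
(\rho-\partial_x^2)\tilde\psi=-2i\sqrt E\,\tilde\psi',\qquad(\tilde\psi,\tilde\psi)=2E.
\end{equation}
It is therefore an eigenvector of $K$, with eigenvalue $1/(2\sqrt E)$. All the contributions to (\ref{sigmaL}) are non-negative. Keeping only this one, we get
\begin{equation}
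4^nm_{n,L}\ge\frac1{2L}\,\overline{\ \frac{|\hat\psi(\sqrt E)|^2}{E^{n+1}}\ },\qquad
\hat\psi(q)=\int e^{iqx}\psi(x)\,dx .
\label{ground}
\end{equation}
The Fourier transform is evaluated at the wave number fixed by the energy itself. To exclude a cancellation, we need the shape of $\psi$ in the samples that dominate.

\subsection{The optimal well}

On the interval $I_*=(-\pi p/2,\pi p/2)$, consider
\begin{equation}
\varphi(y)=\cos^p(y/p),\qquad V(y)=\mu\varphi^{2\mu-2}=\frac\mu{\cos^2(y/p)}.
\end{equation}
These functions satisfy $-\varphi''+V\varphi=\varphi$, and
\begin{equation}
(1-\mu)\int\varphi^{2\mu}dy=c,\qquad
\hat\varphi(1)=p\int_{-\pi/2}^{\pi/2}\cos^p(z)\cos(pz)\,dz=\frac{\pi p}{2^p}\ne0 .
\label{overlap}
\end{equation}
A {\it neighborhood} will mean a neighborhood of the measure $V\,dy$ for the vague topology on $I_*$. It is defined by finitely many continuous test functions with compact support in $I_*$. Appendix \ref{well} establishes three properties.

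(W1) For every neighborhood ${\cal U}$, we have $\PP(\rho_N\in{\cal U})\ge e^{-(c+o(1))N}$ as $N\to\infty$.

(W2) For every $\epsilon>0$ there is a neighborhood ${\cal U}_\epsilon$ such that, if the potential belongs to ${\cal U}_\epsilon$, the ground state energy on any interval containing $I_*$ is at most $1+\epsilon$.

(W3) There are $c_0>0$, a neighborhood ${\cal U}_0$ and a length $\eta$ dividing $\pi p$, with the following property. Let $\Lambda$ be an interval made of $I_*$ and of any finite number of cells of length $\eta$. Suppose that the potential belongs to ${\cal U}_0$ on $I_*$, and gives a mass at least $1/\eta$ to each of these cells. Then the normalized ground state $\Psi$ and its energy $E'$ satisfy $\int_{I_*}\Psi^2>1/2$ and $|\hat\Psi(\sqrt{E'})|\ge c_0$.

\subsection{Lower bound}

We first fix $\eta$ as in (W3). By (\ref{rhoN}), the probability that a given cell has $\rho_N$-mass below $1/\eta$ is at most $\exp[N(z/\eta-\eta z^\mu)]$ for every $z>0$. For a suitable small $z$ this equals $e^{-2\delta N}$ with $\delta>0$. We next take any $\epsilon>0$ with $\ln(1+\epsilon)<\delta/(\gamma c)$, and set
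\begin{equation}
N=\frac n{\gamma c},\qquad a=N^{1/(2\gamma)},\qquad{\cal N}=\lfloor e^{\delta N}\rfloor,\qquad L=\pi p\,a\,{\cal N}.
\end{equation}
In the variable $y=x/a$ the potential is $\rho_N$, and the box consists of ${\cal N}$ translates of $I_*$.

Consider the event that the potential on the $i$-th translate lies in ${\cal U}_0\cap{\cal U}_\epsilon$, and that every cell outside it has mass at least $1/\eta$. The two conditions are independent. The second has a probability tending to one, because there are only $O(e^{\delta N})$ cells. By (W1), the event has probability at least $e^{-(c+o(1))N}$. By (W3), the ${\cal N}$ events obtained by varying $i$ are disjoint. On each of them, (W2) and (W3) give
\begin{equation}
E\le\frac{1+\epsilon}{a^2},\qquad|\hat\psi(\sqrt E)|^2\ge a\,c_0^2 .
\end{equation}
The factor ${\cal N}$ from the sum over $i$ cancels the one in $L$, and (\ref{ground}) yields
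\begin{equation}
4^nm_{n,L}\ge(1+\epsilon)^{-n}a^{2n}e^{-cN+o(n)}=(1+\epsilon)^{-n}\,w_n\,e^{o(n)}.
\end{equation}
By (\ref{In}) and (\ref{upper}), the finite-size error is at most $w_n\exp[-\delta n/(\gamma c)+o(n)]$. Our choice of $\epsilon$ makes it negligible. Letting $\epsilon\to0$ completes the proof of (\ref{wn}) and of (\ref{largeorder}).

\subsection{The three regimes}

For $\mu<1/2$ the exponent in (\ref{largeorder}) is positive, so the series diverges at every $F\ne0$. As a check, setting $\mu=0$ gives $\chi_n^{1/n}\sim(n/\pi e)^2$, which is the growth of the coefficients of (\ref{X0}).

For $\mu>1/2$ the exponent is negative, and ${\cal X}_\mu$ is an entire function of order $(1+\mu)/(2\mu-1)$.

For $\mu=1/2$ we have $\gamma=3/2$, $c=\pi/2$ and $2\nu=2/3$. This gives $Q_{1/2}=(4\pi)^{-2/3}$, hence the radius $(4\pi)^{1/3}$. Since (\ref{xi}) becomes $\xi^3=t_0/\pi$, the radius corresponds in the original units to
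\begin{equation}
|\beta f|^3\,t_0=4\pi^2 .
\end{equation}

\subsection{Reconstruction of the crossover from the weak-field series}

Even when it diverges, the series determines ${\cal X}_\mu$ at all fields. Indeed, (\ref{wn}) shows that $m_n^{1/2n}$ is of order $n^{(1-\mu)/(1+\mu)}$, so that $\sum_nm_n^{-1/2n}=\infty$. By Carleman's criterion \cite{akhiezer}, $\sigma$ is the only measure on $[0,\infty)$ with these moments.

Replace $\sigma$ in (\ref{main}) by its Gauss quadrature with $r$ nodes, which is built from $\chi_0,\dots,\chi_{2r-1}$. The error has the sign of $k^{(2r)}\ge0$, so this gives a lower bound on the mobility. The Gauss-Radau quadrature, with one more node at $\lambda=0$, also uses $\chi_{2r}$. It gives an upper bound, because $k^{(2r+1)}\le0$. Since $\sigma$ is determined by its moments and $k$ is bounded and continuous, both bounds converge to ${\cal X}_\mu(F)/F$ as $r\to\infty$, for every $F$ and every $\mu$.

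\section{Field applied after a waiting time}
\label{aging}

We now consider the limit process when $B$ acquires the drift $F$ only at the real time $t_w$. For $t>t_w$ we set
\begin{equation}
D=t-t_w,\qquad Y=X_t-X_{t_w},\qquad\Delta=U_t-U_{t_w}.
\end{equation}
By the Girsanov formula, averages in the field are zero-field averages with the weight
\begin{equation}
\exp\left(FY/2-F^2\Delta/4\right).
\label{weight}
\end{equation}
This weight is the origin of the fluctuation theorem of \cite{monthusft}. The aging correlation function is the probability of occupying the same trap at $t_w$ and at $t$. It is the weight of the peak $\delta(Y)$ studied in \cite{monthus}, and it reads
\begin{equation}
{\cal C}(F)=\EE\left[e^{-F^2\Delta/4};\,Y=0\right].
\label{C}
\end{equation}
It is clearly completely monotone in $F^2$.

\medskip
\noindent{\bf Result 3.} {\it (a) For every $t>t_w>0$, the Taylor series of ${\cal C}$ at $F=0$ has the radius of convergence
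\begin{equation}
F_c=0\ \ (\mu<\tfrac12),\qquad F_c=\Big(\frac{4\pi}{t-t_w}\Big)^{1/3}\ \ (\mu=\tfrac12),\qquad F_c=\infty\ \ (\mu>\tfrac12).
\end{equation}
(b) Let $t_w\ge0$ and $\mu\ge1/2$. Consider an observable of the trajectory up to time $t$, bounded by a polynomial in the maximal displacement. Its average is analytic in the strip $|{\rm Im}\,F|<F_c$. For $\mu>1/2$, such averages are also entire for any finite number of independent particles in the same sample. This covers the aging response, the thermal width and the localization parameters.}

\subsection{Tail of the internal time}

If $\Delta>u$, then either the particle has left $\Lambda=(-L,L)$ before the time $t$, or an internal time $u$ spent in $\Lambda$ after $U_{t_w}$ has taken less than $D$ in real time. We bound the first probability by (\ref{cross}). For the second we use (\ref{survive}), rescaled with (\ref{scale}), which is uniform in the starting point. For every $s>0$ and integer $L$,
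\begin{equation}
\PP(\Delta>u)\le2e^tq(1)^L+C(1+s^\nu L)^2\,e^{sD-(1-\epsilon)J(s^{2\nu}u)}.
\end{equation}
The optimal $s$ is proportional to $u^r$, with $r=(1+\mu)/[3(1-\mu)]$. We take $L=\lceil u^{r+1}\rceil$ and let $\epsilon\to0$, to obtain
\begin{equation}
\PP(\Delta>u)\le e^{-(b_*+o(1))u^r},\qquad b_*=\sup_{s>0}\left[J(s^{2\nu})-sD\right]>0 .
\label{tail}
\end{equation}
All moments of $\Delta$ are thus finite. For $\mu>1/2$ we have $r>1$. For $\mu=1/2$ we have $r=1$ and $J(s^{2\nu})=\frac53(3\pi/4)^{2/5}s^{2/5}$, which gives $b_*=(\pi/2D)^{2/3}$. In both cases $\EE[e^{\kappa^2\Delta}]$ is finite for $2\kappa<F_c$.

For complex $F$, the modulus of (\ref{weight}) is at most $\exp[|F||Y|/2+({\rm Im}\,F)^2\Delta/4]$. By (\ref{cross}), the maximal displacement has all exponential moments. H\"older's inequality then proves (b), also for a product of several weights when $\mu>1/2$. It also shows that the radius in (a) is at least $F_c$.

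\subsection{Contribution of the rare wells}

The series of (\ref{C}) converges absolutely at $F=2\kappa$ if and only if $\EE[e^{\kappa^2\Delta};Y=0]$ is finite. We show that this average is infinite when $2\kappa>F_c$. To do so we let the particle visit a nearby well and come back.

Fix a small $\epsilon>0$, and set $a=\sqrt{1+\epsilon}/\kappa$ and $I=(1,1+\pi pa)$. Let ${\cal W}_s$ be the event that $-\partial_x^2+s\rho$ has a ground state energy $E\le\kappa^2$ on $I$, and that $\rho([1,2+\pi pa])\le1$. Both conditions are decreasing in $\rho$, so they are positively correlated by the Harris inequality for Poisson processes \cite{lp}. From (\ref{rhoN}), (W1) and (W2),
\begin{equation}
\PP({\cal W}_s)\ge\exp\left[-(c+o(1))\,a^{2\gamma}s^{\mu/(1-\mu)}\right]\qquad(s\to\infty).
\label{Ws}
\end{equation}

On ${\cal W}_s$, let $y$ be a point where the ground state $\psi$ is maximal. Up to the exit from $I$, the process $\psi(B_u)e^{Eu-sA_u}$ is a local martingale. We stop it at the time $\upsilon$, the minimum of $U_v$ and of the exit time. By (\ref{semigroup}) applied to $2s\rho$, the probability that $\upsilon>u$ is at most $Ce^{-uE''}$, where $E''>E$ is the ground state energy for $2s\rho$. Thus $e^{E\upsilon}$ is integrable, and optional stopping applies. Since $\psi\le\psi(y)$, it gives
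\begin{equation}
\left\langle e^{\kappa^2U_v};\ X\text{ stays in }I\text{ up to time }v\right\rangle_y\ge e^{sv}.
\label{gain}
\end{equation}

For an atom $x$ in $(-1,1)$, let $\pi_v(x)$ be the probability, starting from $x$, of being at $x$ at time $v$ without having left $(-1,1)$. By the spectral theorem in $L^2(\rho)$, it is positive and non-increasing in $v$. Let $G$ be the event that the particle stays in $(-\frac12,\frac12)$ up to $t_w$, that $\rho((-1,1))\le C_0$, and that $\pi_{\epsilon D}(X_{t_w})\ge1/C_0$. For large $C_0$ it has positive probability. It involves $\rho$ only on $(-1,1)$, so it is independent of ${\cal W}_s$.

On $G\cap{\cal W}_s$, the particle can travel between any point of $(-\frac12,\frac12)$ and any point of $I$, in either direction, within the time $\epsilon D$. The probability of doing so has a positive lower bound that is independent of $s$ and of the sample. Indeed, the traps on the way have total mass at most $C_0+1$. Moreover, a Brownian path has a positive probability of covering the distance $2+\pi pa$ in a given direction, without going more than $1/2$ the wrong way, and with all its local times below $\epsilon D/(C_0+1)$. This is seen by concatenating many small steps.

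We now restrict the average to the trajectories that
\begin{itemize}
\item go from $x=X_{t_w}$ to $y$ before the time $t_w+\epsilon D$;
\item then stay in $I$ until the time $t-\epsilon D$;
\item then return to $x$ before the time $t$, and are at $x$ at time $t$.
\end{itemize}
The strong Markov property, with (\ref{Ws}) and (\ref{gain}), gives
\begin{equation}
\EE\left[e^{\kappa^2\Delta};\,Y=0\right]\ge\frac1C\exp\left[(1-2\epsilon)Ds-(c+o(1))\,a^{2\gamma}s^{\mu/(1-\mu)}\right].
\label{compete}
\end{equation}
Let $s\to\infty$. For $\mu<1/2$ the first term dominates, whatever $\kappa>0$. For $\mu=1/2$ it dominates if $\kappa^3D>\pi/2$ and $\epsilon$ is small. This condition is $2\kappa>F_c$, and the proof of Result 3 is complete.

\section{Conclusion}
\label{conclusion}

We have obtained the crossover function of the mean position in the whole phase $0<\mu<1$, together with the growth of its weak-field coefficients. The origin of the threshold $\mu=1/2$ can be read from (\ref{compete}). In an imaginary field, a region of shallow traps amplifies the weight of a trajectory at some rate $s$. The probability of such a region decays as the exponential of $s^{\mu/(1-\mu)}$, so the gain wins exactly when $\mu/(1-\mu)<1$. On the lattice and at finite time the response is an entire function of $f$. The transition is a property of the long-time amplitudes.

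Two questions remain open. For $t_w>0$ and $\mu<1/2$ we have proved the divergence of the series for the correlation function, but not for the mean position, whose coefficients are then not the moments of an evidently positive measure. We have also not found an analogue of (\ref{explicit}) for the thermal width or the localization parameters.

\appendix

\section{Estimates in zero field}
\label{estimates}

\subsection{Cost of a displacement}

Let $a_j$ be the real time spent in $(j,j+1)$ between the first passages at $j$ and at $j+1$. For $j\ge0$ these variables involve disjoint pieces of the path and of the disorder. They are therefore independent, identically distributed and positive. Hence $q(s)=\EE[e^{-sa_0}]$ is smaller than $1$ and tends to $0$ as $s\to\infty$. Reaching the integer $k$ takes a real time at least $a_0+\dots+a_{k-1}$, and the same holds on the left. Therefore
\begin{equation}
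\EE\left[e^{-A_u};\,B_u^*\ge k\right]\le2q(1)^k,\qquad\PP\left(B_{U_t}^*\ge k\right)\le2e^{st}q(s)^k .
\label{cross}
\end{equation}
In particular, $\EE[e^{-A_u+\kappa_*B_u^*}]$ is bounded in $u$ for some $\kappa_*>0$.

\subsection{Low-energy tail}

We show that for each $\epsilon>0$ there is $C$ such that, for all $E>0$ and all intervals $\Lambda$,
\begin{equation}
\PP\left(E_1(\Lambda)\le E\right)\le C(1+|\Lambda|)\,e^{-(1-\epsilon)cE^{-\gamma}}.
\label{lifshitz}
\end{equation}
It suffices to treat small $E$. We use (\ref{rhoN}) with $s=1$ and $a=E^{-1/2}$, so that $N=E^{-\gamma}$ and the rescaled interval is shorter than $\Lambda$.

By Sturm's theorem, the event implies that the solution of $\psi''=(\rho_N-1)\psi$ that vanishes at the left end vanishes again in the closed interval. The Riccati variable $Z=\psi'/\psi$ must then go from $+\infty$ to $-\infty$. It is a Markov process with upward jumps only, and its generator is
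\begin{equation}
{\cal L}g=-(1+Z^2)g'+\int_0^\infty[g(Z+m)-g(Z)]\,\Pi(dm),\qquad
\Pi(dm)=\frac{\mu N^{1-\mu}}{\Gamma(1-\mu)}\frac{dm}{m^{1+\mu}} .
\end{equation}
Note that $\int(1-e^{-N\zeta m})\Pi(dm)=N\zeta^\mu$. For small $\delta$ and large $Z_0$, we take
\begin{equation}
g(Z)=\exp\Big(N\int_Z^\infty\zeta\Big),\qquad
\zeta(Z)=(1-\delta)\,\frac{\min\{1,(Z_0-Z)_+\}}{(1+Z^2)^p}.
\end{equation}
Choose $\delta'>0$ with $(1-\delta')^\mu>(1-\delta)^{1-\mu}$. On $[-Z_0,Z_0-\delta]$ the function $\zeta$ has a positive lower bound. There is thus $m_0>0$, independent of $N$, such that $\zeta(Z+m)\ge(1-\delta')\zeta(Z)$ on this range for $0\le m\le m_0$. Since $(1+Z^2)\zeta\le(1-\delta)^{1-\mu}\zeta^\mu$, we find on this range
\begin{equation}
\frac{{\cal L}g}g\le N\zeta^\mu\left[(1-\delta)^{1-\mu}-(1-\delta')^\mu\right]+\Pi((m_0,\infty)).
\end{equation}
This is negative for large $N$, because the last term is $O(N^{1-\mu})$. For $Z>Z_0-\delta$ we drop the jump term, which is non-positive, and get ${\cal L}g\le Ne^{N\delta}$.

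By Dynkin's formula, the probability of reaching $-Z_0$ within the interval is at most $(1+|\Lambda|Ne^{N\delta})/g(-Z_0)$. Finally, $\int_{-Z_0}^\infty\zeta\to c$ as $\delta\to0$ and $Z_0\to\infty$. This proves (\ref{lifshitz}).

\subsection{Survival probability}

At time $1$, the free heat kernel maps $L^2$ into $L^\infty$ with norm less than one. In every sample and for $u\ge1$, we therefore have
\begin{equation}
\sup_{y\in\Lambda}\left\langle e^{-A_u};\ B\text{ stays in }\Lambda\text{ up to }u\right\rangle_y\le|\Lambda|^{1/2}e^{-(u-1)E_1(\Lambda)}.
\label{semigroup}
\end{equation}
For $u\ge2$, an integration by parts with (\ref{lifshitz}) and (\ref{J}) bounds the disorder average of $e^{-(u-1)E_1}$ by $C(1+|\Lambda|)\,u\,e^{-(1-\epsilon)J(u-2)}$. After a change of $\epsilon$ and $C$, we obtain for all $u\ge0$
\begin{equation}
\overline{\ \sup_{y\in\Lambda}\left\langle e^{-A_u};\ B\text{ stays in }\Lambda\text{ up to }u\right\rangle_y}\le C(1+|\Lambda|)^2e^{-(1-\epsilon)J(u)}.
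\label{survive}
\end{equation}
Take $\Lambda=(-u,u)$, and bound the exiting paths by (\ref{cross}). Since $J(u)=o(u)$, this gives $\EE[e^{-A_u}]\le Ce^{-(1-\epsilon)J(u)}$ for every $\epsilon>0$. Then H\"older's inequality,
\begin{equation}
\EE\left[e^{-A_u+\epsilon\kappa_*B_u^*}\right]\le\EE\left[e^{-A_u}\right]^{1-\epsilon}\EE\left[e^{-A_u+\kappa_*B_u^*}\right]^\epsilon,
\end{equation}
yields (\ref{basic}).

\section{Properties of the optimal well}
\label{well}

\subsection{Probability}

We tilt the law of $\rho_N$ by the density $\exp(N\int\varphi^{2\mu}dy-N\int\varphi^2d\rho_N)$, which is normalized by (\ref{rhoN}). Under the tilted law, $\int g\,d\rho_N$ has the mean $\int gV\,dy$ and the variance $\mu(1-\mu)N^{-1}\int g^2\varphi^{2\mu-4}dy$. Both are finite if $g$ has compact support in $I_*$, and also if $g=\varphi^2$.

With a tilted probability tending to one, we thus have $\rho_N\in{\cal U}$ and $\int\varphi^2d\rho_N=\mu\int\varphi^{2\mu}dy+o(1)$. On this event the inverse density is $\exp[-N(1-\mu)\int\varphi^{2\mu}dy+o(N)]$. With (\ref{overlap}), this proves (W1).

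\subsection{Energy}

Since $V$ diverges as the inverse square of the distance to the boundary, Hardy's inequality shows that the form ${\cal E}_V(g)=\int(g'^2+Vg^2)dy$ is continuous on $H_0^1(I_*)$. The function $\varphi$ belongs to this space, and ${\cal E}_V(\varphi)=\|\varphi\|_2^2$. There is therefore a smooth $g$ with compact support such that ${\cal E}_V(g)<(1+\epsilon)\|g\|_2^2$. This strict inequality persists in a neighborhood of $V\,dy$, which proves (W2).

We also have
\begin{equation}
{\cal E}_V(g)-\|g\|_2^2\ge\int\varphi^2\left[(g/\varphi)'\right]^2dy\qquad(g\in H_0^1(I_*)).
\label{unique}
\end{equation}
For smooth $g$ with compact support this is an equality, by integration by parts. The general case follows by density and Fatou's lemma.

\subsection{Shape of the ground state}

Consider any sequence of intervals and potentials $\rho^{(j)}$ that satisfy the condition on the cells in (W3) with $\eta_j\to0$, and such that $\rho^{(j)}\to V\,dy$ vaguely on $I_*$. We show that $E'_j\to1$ and that $\Psi_j\to\varphi/\|\varphi\|_2$ in both $L^1$ and $L^2$, where $\varphi$ is extended by zero. Then $\hat\Psi_j(\sqrt{E_j'})\to\hat\varphi(1)/\|\varphi\|_2\ne0$, and (W3) follows by contradiction.

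Let ${\cal E}_j(g)=\int g'^2dy+\int g^2d\rho^{(j)}$. By (W2), $\limsup E_j'\le1$. On a cell of length $\eta$ and mass at least $1/\eta$, we have
\begin{equation}
\sup g^2\le2\min g^2+2\eta\int_{\rm cell}g'^2dy\le2\eta\left[\int_{\rm cell}g^2d\rho^{(j)}+\int_{\rm cell}g'^2dy\right].
\end{equation}
It follows that $\Psi_j\to0$ at both ends of $I_*$. Summing over the cells, we also get $\int_{\Lambda_j\setminus I_*}g^2\le2\eta_j^2{\cal E}_j(g)$.

To control the tails we use a weight, as in Agmon's method. Let $\omega=\sqrt{1+y^2}$, so that $|\omega'|\le\omega$. Testing the eigenvalue equation against $\omega^2\Psi_j$ gives, for large $j$,
\begin{equation}
{\cal E}_j(\omega\Psi_j)=\int(E_j'\omega^2+\omega'^2)\Psi_j^2\,dy\le C+6\eta_j^2\,{\cal E}_j(\omega\Psi_j).
\end{equation}
So ${\cal E}_j(\omega\Psi_j)$ is bounded, and the $L^2$ norm of $\omega\Psi_j$ outside $I_*$ is $O(\eta_j)$. Since $1/\omega$ is square integrable, $\Psi_j\to0$ outside $I_*$ in $L^1$ as well as in $L^2$.

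On $I_*$ the sequence is bounded in $H^1$. Any subsequence has a further subsequence that converges uniformly, and weakly in $H^1$, to a normalized function $\Psi\ge0$ in $H_0^1(I_*)$. For each continuous cutoff $0\le h\le1$ with compact support in $I_*$, we have $\int h\Psi_j^2d\rho^{(j)}\to\int h\Psi^2V\,dy$. Hence ${\cal E}_V(\Psi)\le\liminf E_j'\le1$. By (\ref{unique}), $\Psi=\varphi/\|\varphi\|_2$ and $E_j'\to1$.

\section{The limits $t_0\to\infty$ and $\mu\to0$}
\label{limits}

\subsection{Susceptibilities of the lattice model}

The lattice position $x(t_0)$ is that of a homogeneous walk with rates $e^{\pm\beta f/2}$, taken at the internal time $U$ at which the integral of $\tau$ along the walk reaches $t_0$. In the coupling used in \cite{fin,gmw}, the rescaled walk and its local times converge locally uniformly, and the rescaled traps converge vaguely. The clocks then converge locally uniformly. Since $A_u$ is continuous and strictly increasing, the pair $(x(t_0)/\xi,U/\xi^2)$ converges in law to $(X_1,U_1)$.

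The argument leading to (\ref{cross}) applies to cells of $\lfloor\xi\rfloor$ sites, with or without the drift. The constant $q(1)$ stays away from $1$, because the rescaled time spent in a cell while crossing it has a positive limit. The probability of going beyond $k\xi$ before $t_0$ is thus at most $Ce^{-k/C}$. The probability that the homogeneous walk stays within $k\xi$ during the internal time $\xi^2u$ is at most $Ce^{-u/(Ck^2)}$. With $k=u^{1/3}$, we see that all the moments of the pair are bounded uniformly in $t_0$. The mean position therefore converges.

The weight of a lattice trajectory relative to zero field is $\exp[\beta fx/2-2(\cosh(\beta f/2)-1)U]$. Each of its derivatives at $F=0$ is a polynomial in $(x/\xi,U/\xi^2)$, whose coefficients converge to those obtained from (\ref{weight}) with $t_w=0$. Consequently, as $t_0\to\infty$,
\begin{equation}
\frac{\partial^{2n+1}\,\overline{\langle x(t_0)\rangle}}{\partial(\beta f)^{2n+1}}\Big|_{f=0}\sim(-1)^n(2n+1)!\,\chi_n\,\xi^{2n+2}.
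\end{equation}

\subsection{Strong disorder limit}

We start from ${\cal X}_\mu(F)=F\int_0^\infty du\,\PP_F(A_u<1)$. Given the path, $A_u$ has the law of $(\int\ell_u^\mu dx)^{1/\mu}\Sigma$, where $\Sigma$ is a standard one-sided stable variable. The moments of $\Sigma^{-\mu}$ are $j!/\Gamma(1+j\mu)$, so this variable becomes exponential as $\mu\to0$. At the same time $\int\ell_u^\mu dx\to R_u$. Hence $\PP_F(A_u<1)\to\EE_F[e^{-R_u}]$.

For all $\mu$, this probability is at most $e\,\EE_F[\exp(-\int\min(\ell_u,1)dx)]$. The crossing and confinement bounds just used show that this is at most $Ce^{-u^{1/3}/C}$, so dominated convergence applies.

Finally, $\EE_F[e^{-R_u}]$ is the probability that $B$ has not left an interval $(-\lambda_-,\lambda_+)$ by the time $u$, where $\lambda_\pm$ are independent exponential variables of mean one. The limit of ${\cal X}_\mu(F)/F$ is therefore the mean exit time from this interval. Its length $l$ has the density $le^{-l}$, and the starting point is uniform in it. At given $l$ the mean exit time is $F^{-2}[\frac{Fl}2\coth\frac{Fl}2-1]$, which gives (\ref{X0}).

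\end{document}
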